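\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Kalai's conjecture by greedy embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein proved that an $r$-partite $r$-uniform hypergraph $H$ with more than
$\frac{t-1}{r}|\partial H|$ edges contains every tight $r$-tree with $t$ edges.
We give a short proof: embed the tree greedily along an ordering of $V(H)$, and
count the failures with one injection.

The proof does not use the partition. It therefore also yields the recently
settled conjectures of Kalai and of Erd\H os and S\'os.
\end{abstract}

\section{Introduction}

The Erd\H os--S\'os conjecture, now a theorem, says that average degree above
$t-1$ forces a graph to contain every tree with $t$ edges. This note concerns
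its extension to $r$-uniform hypergraphs, or {\it $r$-graphs}, where $r\ge2$.

A {\it tight $r$-tree} is an $r$-graph $T$ without isolated vertices whose edges
can be listed as $e_1,\ldots,e_t$ so that, for each $k\ge2$,
\begin{equation}\label{tree}
e_k=S_k\cup\{v_k\},\qquad v_k\notin e_1\cup\dots\cup e_{k-1},\qquad
S_k\subseteq e_{p(k)}
\end{equation}
for some index $p(k)<k$. We call $e_{p(k)}$ the {\it parent} of $e_k$. The
{\it shadow} $\partial H$ of an $r$-graph $H$ consists of the $(r-1)$-sets that
lie in an edge of $H$.

\begin{conjecture}[Kalai 1984, see~\cite{FF}]\label{kalai}
If an $n$-vertex $r$-graph has more than $\frac{t-1}{r}\binom{n}{r-1}$ edges,
then it contains each tight $r$-tree with $t$ edges.
\end{conjecture}

Early work treated special trees~\cite{FF,trunk,paths}. F\"uredi, Jiang,
Kostochka, Mubayi and Verstra\"ete~\cite{trunk} also showed that the conjecture
is equivalent to its version with $|\partial H|$ in place of $\binom{n}{r-1}$.
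Stein obtained this version for all trees when the host is $r$-partite.

\begin{theorem}[Stein~\cite{Stein}]\label{main}
Let $T$ be a tight $r$-tree with $t$ edges. Every $r$-partite $r$-graph $H$ with
$|E(H)|>\frac{t-1}{r}|\partial H|$ contains $T$.
\end{theorem}

Stein's proof sorts the partition classes of $T$ and of $H$ and matches them up.
It then deletes edges until each class of $H$ satisfies its own minimum codegree
condition, shows by a rearrangement estimate that some edge survives, and embeds
$T$ in what is left.

In 2026, GPT-6 Astra proved the Erd\H os--S\'os conjecture
(see~\cite[Appendix~B.4]{AB}) and then Conjecture~\ref{kalai}. The account of
the latter by Mubayi and Verstra\"ete~\cite{MV} gives Theorem~\ref{main} for
arbitrary hosts. Simplified proofs are due to Riordan and Scott~\cite{RS} for
graphs, and to Frederickson~\cite{Fr} for graphs and hypergraphs. This line of
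argument counts vertex orderings by induction on a rooted tree. It has two kinds
of step, one that moves the root and one that glues two subtrees together.

Our proof of Theorem~\ref{main} consists of one algorithm and one injection. We
read through an ordering of $V(H)$ and place each vertex of $T$ on the next
vertex that fits. If we get stuck, we write the same run down again, starting
from the place in $T$ where it failed. This turns out to lose no information,
and the theorem follows by comparing two numbers of permutations. There are no
partition classes to match and no subgraph to extract, nor is there any
splitting or gluing of trees. As $H$ need not be $r$-partite, the same argument
proves Conjecture~\ref{kalai}.

The two sets of permutations we compare are those of~\cite{MV}, which adapts the
count in~\cite{AB}. We also take from these works the idea of moving a block of
a permutation and recognising it afterwards as a shortest prefix with some
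property. The use of orderings for such problems goes back to Perles
(see~\cite{MV}), and to~\cite{paths} for hypergraphs. What is new, as far as we
know, is that a greedy run can be re-rooted all at once, so that a single map
replaces the induction.

Section~\ref{sec:proof} contains the complete proof. The independent
Section~\ref{sec:partite} shows that Stein's own approach can also be cut down
to a few lines, and notes that the constant in Theorem~\ref{main} is exact.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $T$ be as in~\eqref{tree}, and let $H$ be any $r$-graph on $n\ge r$
vertices. A {\it neighbour} of $X\in\partial H$ is a vertex $x$ with
$X\cup\{x\}\in E(H)$. We fix an order on $V(T)$, and always write subsets of
$V(T)$ and their images in this order.

An {\it input} is a string formed by an edge of $H$, in any order, followed by
the other $n-r$ vertices and a stop sign $\star$, in any order. So there are
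$r!\,|E(H)|\,(n-r+1)!$ inputs.

Given an input, we try to construct an embedding $\varphi$ of $T$. Map $e_1$ to
the first $r$ vertices. In step $k=2,\ldots,t$, read on to the next neighbour of
$\varphi(S_k)$, and make it $\varphi(v_k)$. If we meet $\star$ first, we stop
and say that the input is {\it stuck in step $k$}. No vertex is read twice, so
an input that is never stuck gives a copy of $T$.

\begin{lemma}\label{stuck}
For each $j\in\{2,\ldots,t\}$, at most $(r-1)!\,|\partial H|\,(n-r+1)!$ inputs
are stuck in step $j$.
\end{lemma}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $r|E(H)|>(t-1)|\partial H|$, we have $n\ge r$ and
\[
r!\,|E(H)|\,(n-r+1)!\ >\ (t-1)\cdot(r-1)!\,|\partial H|\,(n-r+1)!.
\]
By Lemma~\ref{stuck}, some input is never stuck.
\end{proof}

We now give the injection.

\begin{proof}[Proof of Lemma~\ref{stuck}]
An input stuck in step $j$ has the form
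\begin{equation}\label{input}
\varphi(e_1)\ \ B_2\,\varphi(v_2)\ \ \cdots\ \ B_{j-1}\,\varphi(v_{j-1})\ \
B_j\ \star\ R,
\end{equation}
where $\varphi$ embeds the tree $T'$ with edges $e_1,\ldots,e_{j-1}$, the
strings $B_k$ and $R$ may be empty, and $B_k$ contains no neighbour of
$\varphi(S_k)$.

We list $V(T')$ afresh, beginning with $S_j$. First walk back to $e_1$: for
$k=j,\,p(j),\,p(p(j)),\ldots$, as long as $k>1$, append the vertex $u_k$ of
$e_{p(k)}\setminus S_k$. Then, for the remaining $k\in\{2,\ldots,j\}$ in
increasing order, append $u_k:=v_k$. The list depends only on $T$ and $j$, and
\begin{equation}\label{known}
\text{$S_k$ is listed before $u_k$, \ and \ $S_k\cup\{u_k\}$ is an edge of $T'$.}
\end{equation}
Indeed, on the walk back, either $k=j$ or $e_k\supseteq S_k$ has just been
completed, and $u_k$ completes its parent. Afterwards, the parent of $e_k$ is
already complete, and $u_k$ completes $e_k$. Thus every edge of $T'$ gets
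completed. As the list has $(r-1)+(j-1)=|V(T')|$ entries, it contains each
vertex of $T'$ exactly once.

Let $k_1,\ldots,k_{j-1}$ be the order in which we took the indices
$2,\ldots,j$. Rearrange~\eqref{input} into
\begin{equation}\label{output}
\varphi(S_j)\ \ B_{k_1}\,\varphi(u_{k_1})\ \ \cdots\ \
B_{k_{j-1}}\,\varphi(u_{k_{j-1}})\ \ R.
\end{equation}
This is an ordering of $V(H)$ whose first $r-1$ vertices form a member of
$\partial H$. There are exactly $(r-1)!\,|\partial H|\,(n-r+1)!$ such orderings,
so it suffices to recover~\eqref{input} from~\eqref{output}.

Read~\eqref{output} from the left. The first $r-1$ entries give $\varphi$ on
$S_j$. By~\eqref{known}, when we arrive at the start of $B_k$ we already know
$\varphi(S_k)$, and $\varphi(u_k)$ is a neighbour of this set. No vertex of
$B_k$ is such a neighbour. Hence $\varphi(u_k)$ is simply the next neighbour of
$\varphi(S_k)$, and $B_k$ is the string we skip to reach it. In this way we
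recover $\varphi$ and all the $B_k$. What is left is $R$.
\end{proof}

For example, let $r=2$, and let $T$ have edges $ab,bc,bd,cx$, in this order,
with $p(2)=p(3)=1$ and $p(4)=2$. Writing vertices for their images, the map for
$j=4$ is
\[
a\,b\ B_2\,c\ B_3\,d\ B_4\star R
\quad\longmapsto\quad
c\ B_4\,b\ B_2\,a\ B_3\,d\ R.
\]
On the right, $b$ is the first neighbour of $c$, and $a$ and $d$ are the next
two neighbours of $b$.

\section{Bounds for $r$-partite $r$-graphs}\label{sec:partite}

If one only wants the $r$-partite case, there is a second short route. It keeps
the deletion and the class-by-class embedding from~\cite{Stein}. However, a
failed embedding now tells us what to delete, and a sum over cyclic shifts
replaces the sorting and the rearrangement estimate.

\begin{proof}[Second proof of Theorem~\ref{main}]
Colour $e_1$ with $1,\ldots,r$, and give each $v_k$ the colour missing from
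$S_k$. If colour $i$ is used $a_i+1$ times, then $\sum_i a_i=t-1$. Let
$V_1,\ldots,V_r$ be the classes of $H$, and let $\partial_iH$ consist of the
members of $\partial H$ that miss $V_i$. We show by induction on $|E(H)|$ that
if $H$ does not contain $T$, then
\begin{equation}\label{weighted}
|E(H)|\le\sum_{i=1}^r a_i\,|\partial_iH|.
\end{equation}
This is clear if $H$ has no edges. Otherwise, embed $T$ edge by edge, sending
each colour $i$ into $V_i$. We get stuck at a vertex of some colour~$i$, so some
$X\in\partial_iH$ has all its neighbours among the at most $a_i$ used vertices
of $V_i$. Deleting the edges containing $X$ lowers the left side
of~\eqref{weighted} by at most $a_i$ and the right side by at least $a_i$, so
\eqref{weighted} follows by induction. Adding up~\eqref{weighted} over the $r$
cyclic relabellings of the classes gives $r|E(H)|\le(t-1)|\partial H|$.
\end{proof}

Finally, the constant $\frac{t-1}{r}$ in Theorem~\ref{main} cannot be lowered
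for any $r,t\ge2$. This is shown by a partite analogue of the usual design
example (see~\cite{MV}). The complete $r$-partite $r$-graph $H$ with classes of
size $t-1$ has $(t-1)^r=\frac{t-1}{r}|\partial H|$ edges. Each member of its
shadow has only $t-1$ neighbours, so $H$ does not contain the tight $r$-tree
formed by $t$ edges through one $(r-1)$-set.

\end{document}
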